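# A many-ball model for Carnot heat engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-reservoir engine of Arnaud, Chusseau and Philippe exchanges one ball per cycle. It reaches the Carnot efficiency only when the reservoir fillings become equal, and its work then vanishes. We let the engine act on $K$ locations of each reservoir in an arbitrary reversible manner, and we find its best efficiency for large $K$ at fixed fillings and fixed heat per cycle. The Carnot value is approached for all fillings, at a rate set by the arithmetic nature of $\theta=(E_h/T_h)/(E_l/T_l)$. For rational $\theta$ the deficit is asymptotic to an explicit constant over $\sqrt{K\ln K}$. For irrational $\theta$ it is $1/K$ times an explicit function of a plane lattice that depends on $K$. It is $O(1/K)$ exactly when $\theta$ has bounded partial quotients, and its worst-case exponent is $\mu/(2\mu-2)$, where $\mu$ is the irrationality exponent of $\theta$. For no $\theta$ is it asymptotic to the value predicted by the thermodynamics of finite bodies.

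## I. Introduction

This paper determines how closely a ball engine of given size can approach the Carnot efficiency while producing a prescribed amount of work. In the model of Ref. [1], two reservoirs at altitudes $E_h$ and $E_l$ have fractions $h$ and $l$ of their locations occupied. Exchanging the contents of two locations gives the efficiency $1-E_l/E_h$, which becomes the Carnot efficiency only as $h\to l$.

The known remedies adjust the energy levels to the temperatures [2–4], add a catalyst [5], or act on many particles at once. We follow the last route, which leaves the reservoirs as they are. The closest earlier work is that of Tajima and Hayashi [6], who expanded the optimal efficiency for baths of identical particles in powers of the heat per particle. Their leading correction is the one that thermodynamics predicts for finite bodies. Ito and Hayashi [7] generalized it, with an attainability proof that requires a sufficiently large heat. To our knowledge, the optimum at *bounded* heat per cycle has not been determined. We obtain it for every pair of two-level reservoirs at positive temperatures, and find that a different law holds there.

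Section II describes the model, and Section III states the results. The best exchange rule is evaluated in Section IV, and the results are derived from it in Section V. The appendices deal with fluctuations, a limit used in Section IV, and the origin of the tools.

## II. Exchange of several balls between two reservoirs

The reservoirs are very large and are shaken between cycles, so that their locations are occupied independently, with probabilities $0<h,l<1/2$. The balls have unit weight. With the temperatures defined as in Ref. [1], we set

$$\alpha=\ln\Big(\frac1h-1\Big)=\frac{E_h}{T_h},\qquad \beta=\ln\Big(\frac1l-1\Big)=\frac{E_l}{T_l},\qquad \theta=\frac\alpha\beta, \tag{1}$$

and suppose that $T_h>T_l$.

The engine acts on $K$ locations of each reservoir. A configuration with $i$ upper and $j$ lower balls has probability $e^{-\alpha i-\beta j}/Z$. We write $P(i,j)$ for the total probability of such configurations, a product of two binomial laws. Balls may be lowered to altitude zero or lifted from it, just as two-level atoms may be de-excited or excited.

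A *rule* is a permutation of the $4^K$ configurations, possibly drawn at random. By Birkhoff's theorem the rules are the doubly stochastic matrices, so they include the transition probabilities of every unitary operation on $2K$ two-level atoms. The engine keeps no memory between cycles.

Let primes denote final values. The entropy drawn from the upper reservoir and the entropy produced are, on average,

$$J=\alpha\langle i-i'\rangle,\qquad \Sigma=\beta\langle j'-j\rangle-J. \tag{2}$$

The heat drawn is $T_hJ$, and the work and efficiency are

$$W=(T_h-T_l)J-T_l\Sigma,\qquad \eta=1-\frac{T_l}{T_h}-\frac{T_l}{T_h}\frac{\Sigma}{J}. \tag{3}$$

We therefore seek the least entropy production $\Sigma_K(J)$ at given $J>0$.

As an example, take $K=2$, $h=1/3$, $l=1/6$, and interchange only the configurations $(\bullet\bullet|\circ\circ)$ and $(\circ\circ|\bullet\circ)$, the upper locations being written first. Their probabilities are $25/324$ and $20/324$, so the net effect is to remove two upper balls for each lower ball added. One finds $\Sigma/J\approx0.16$, against $1.32$ for the one-ball exchange.

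More generally, choose positive integers $a,b$ with $d\equiv b-\theta a>0$. For each $(i,j)$, pair as many configurations of that type as possible with configurations of type $(i-a,j+b)$. Along each chain of types, the pairings fall alternately into two classes, each made of disjoint pairs. The *pair rule* selects a class by a fair coin and interchanges its pairs. Since paired configurations have probability ratio $e^{\beta d}$,

$$\frac\Sigma J=\frac{d}{\theta a},\qquad J\ge\frac{\alpha a}{2}\big(1-e^{-\beta d}\big)\sum_{i,j}\min\{P(i,j),P(i-a,j+b)\}. \tag{4}$$

Any smaller $J$ is obtained with the same ratio $\Sigma/J$ by sometimes leaving the engine idle.

## III. Heat engines of finite size

The heat capacities per location are $C_h=\alpha^2h(1-h)$ and $C_l=\beta^2l(1-l)$. If the two groups of $K$ locations were macroscopic bodies, a reversible transfer of entropy $J$ would shift their temperatures slightly. Restoring these temperatures would produce, to leading order, the entropy

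$$\frac{J^2}{2KC},\qquad \frac1C=\frac1{C_h}+\frac1{C_l}. \tag{5}$$

This is the leading correction of Ref. [6]. To state what replaces it, introduce

$$q=\frac{\sqrt{KC}}{\alpha},\qquad t=\frac{J}{\alpha\beta},\qquad s_K(t)=\frac{KC}{\alpha^2\beta^2}\,\Sigma_K(J), \tag{6}$$

so that Eq. (5) would read $s_K=t^2/2$. As $(i,j)$ runs over $\mathbb Z^2$, the points

$$z=(x,y)=\big(q(\theta i+j),\ i/q\big) \tag{7}$$

form a lattice $\Lambda_K$ whose cells have unit area.

Let $\phi$ be the standard normal density and $V_\tau$ the wedge $-\tau y<x<0$, where $\tau>0$. For any lattice $\Lambda$ with cells of unit area, define

$$n_\pm(w,Y)=\sum_{(x,y)\in(\Lambda+w)\cap(\pm V_\tau)}\phi(Y+y), \tag{8}$$

$$F(\Lambda,\tau)=\int_{\mathbb R}dY\int_{\mathbb R^2/\Lambda}dw\,\min(n_+,n_-),\qquad \sigma(\Lambda,t)=\sup_{\tau>0}\tau\,[t-F(\Lambda,\tau)]. \tag{9}$$

The function $\sigma$ is finite, continuous and *strictly larger* than $t^2/2$ (Appendix B).

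Our main result concerns $K\to\infty$ at fixed $h,l,J$. **If $\theta=b_0/a_0$ is rational, in lowest terms, then**

$$\Sigma_K(J)\sim\frac{\beta J}{2a_0\sqrt{CK\ln K}}. \tag{10}$$

**If $\theta$ is irrational, then for every $0<\varepsilon<t$ and all large $K$,**

$$\sigma(\Lambda_K,t-\varepsilon)\le s_K(t)\le\sigma(\Lambda_K,t+\varepsilon). \tag{11}$$

In both cases $\Sigma_K\to0$. By Eq. (3), the efficiency tends to the Carnot value while the work tends to $(T_h-T_l)J>0$.

Recall that $\theta$ is *badly approximable* if $a|b-\theta a|$ is bounded away from zero for integers $a\ge1$ and $b$. This is equivalent to its continued fraction having bounded partial quotients. The irrationality exponent $\mu\in[2,\infty]$ is the supremum of the $\mu'$ for which $|\theta-b/a|<a^{-\mu'}$ has infinitely many solutions. For irrational $\theta$ we also prove the following.

1. One has $J^2/2C\le\liminf K\Sigma_K<\infty$. Equality holds on the left if and only if $a(b-\theta a)$ takes arbitrarily small positive values.
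2. $K\Sigma_K$ is bounded as $K\to\infty$ if and only if $\theta$ is badly approximable.
3. One has $\liminf\,\ln(1/\Sigma_K)/\ln K=\mu/(2\mu-2)$, read as $1/2$ when $\mu=\infty$.
4. For quadratic $\theta$, $s_K(t)$ is a continuous periodic function of $\ln K$, up to $o(1)$. For almost every $\theta$, the values $s_K(t)$, weighted by $1/K$, have a limiting distribution. It is the law of $\sigma(\Lambda,t)$ for a lattice drawn from the invariant probability measure.
5. For badly approximable $\theta$, Eq. (5) becomes asymptotically exact if $J\to\infty$, however slowly, with $J=o(\sqrt{K/\ln K})$.

By Eq. (10) and items 1 and 2, $K\Sigma_K(J)$ never converges to $J^2/2C$ at fixed $J$.

## IV. The best rule

### An exact expression

Attach to each configuration its point $z$, and set $f=x+\tau y$. A rule with scaled quantities $t$ and $s$, as in Eq. (6), satisfies $\tau t-s=(q/\beta)\langle f-f'\rangle$.

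Let $A$ be the set of configurations with $x\le x_0$, and $B$ the set with $f\le f_0$. The probability $e^{-\beta x/q}/Z$ is a superposition of the indicator functions of the sets $A$. Also, $\langle f-f'\rangle$ is the integral over $f_0$ of the increase in the probability of $B$. Hence

$$\tau t-s=\frac1Z\iint dx_0\,df_0\;e^{-\beta x_0/q}\,\big[R(A,B)-|A\cap B|\big], \tag{12}$$

where $R(A,B)$ is the average number of configurations of $A$ that the rule sends into $B$.

This number is at most $\min(|A|,|B|)$. Equality holds for all $A$ and $B$ at once if the $k$th configuration in order of increasing $x$ is sent to the $k$th in order of increasing $f$. The bracket is then $\min(|A\setminus B|,|B\setminus A|)$.

Let $\xi$ be the point where the lines $x=x_0$ and $f=f_0$ cross. Apart from boundaries, the two set differences correspond to the wedges $\xi\pm V_\tau$, and $dx_0\,df_0=\tau\,d^2\xi$. The maximum of $\tau t-s$ over all rules is therefore $\tau F_K(\tau)$, where

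$$F_K(\tau)=\int d^2\xi\,\min(N_+,N_-),\qquad N_\pm=\sum_{z\in\Lambda_K\cap(\xi\pm V_\tau)}P(z)\,e^{\beta(x_z-x_\xi)/q}. \tag{13}$$

The function $F_K$ is nondecreasing because the wedges widen with $\tau$. The function $\tau F_K(\tau)$ is convex because it is a maximum of affine functions. The attainable pairs $(t,s)$ form a convex polygon containing the origin, on which $s\ge0$. Convex duality thus gives, for every $K$ and $t>0$,

$$s_K(t)=\sup_{\tau>0}\tau\,[t-F_K(\tau)]. \tag{14}$$

### Estimates for large $K$

Put $\nu=K\sqrt{h(1-h)l(1-l)}$ and introduce the coordinates

$$U=\frac{x-\langle x\rangle}{\nu},\qquad Y=y-\langle y\rangle-\sqrt{C_h/C_l}\;U. \tag{15}$$

Under $P$ they are uncorrelated and have unit variance. Each is a sum of $2K$ independent centered terms of size $O(K^{-1/2})$. The de Moivre–Laplace theorem [8] gives

$$P(z)=\nu^{-1}\phi(U)\phi(Y)\,[1+o(1)], \tag{16}$$

uniformly for $|U|+|Y|=O(\sqrt{\ln K})$. A displacement $(x,y)\in V_\tau$ changes the coordinates by amounts satisfying

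$$\Delta Y\ge y,\qquad |\Delta U|\le\tau y/\nu. \tag{17}$$

Below, $c,c_1,c_2$ are positive constants depending only on $h$ and $l$.

Consider first a pair rule with $0<d\le1$ and $a\le2q\sqrt{\ln K}$. Its move changes $U$ by $o(1)$ and $Y$ by $-a/q+o(1)$. In Eq. (4), keep only the $(4+o(1))\nu$ points with $|U|\le1$ and $|Y-a/2q|\le1$. Equation (16) then shows that, for large $K$,

$$s_K(t)\le\frac{q^2d}{a}\,t\qquad\text{whenever}\qquad t\le c\,a\,d\;\phi\Big(\frac a{2q}+2\Big). \tag{18}$$

We next bound all rules at once. The vectors of $\Lambda_K$ in $V_\tau$ correspond to the integer pairs with $\theta<b/a<\theta+\tau/q^2$, and they have $y=a/q$. Suppose that they all have $y\ge2r$, and that $\tau\le q$. We claim that

$$F_K(\tau)\le\tau M(r),\qquad M(r)=2\big\langle Y^2e^{2\beta|Y|}\,\mathbf 1_{|Y|\ge r}\big\rangle. \tag{19}$$

Indeed, a lattice point of $\xi+V_\tau$ and one of $\xi-V_\tau$ differ by a lattice vector in $V_\tau$. By Eq. (17), their values of $Y$ differ by at least $2r$. So at least one of the following holds:

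- $Y(\xi)>-r$, and every point counted in $N_+$ has $Y\ge r$;
- $Y(\xi)<r$, and every point counted in $N_-$ has $Y\le-r$.

Bound the minimum in Eq. (13) by the corresponding sum. A point $z$ then contributes only if $|Y(z)|\ge r$ and $|y_z-y_\xi|\le2|Y(z)|$. The admissible $\xi$ fill an area at most $2\tau Y(z)^2$, on which the exponential factor is at most $e^{2\beta|Y(z)|}$. This proves Eq. (19).

The inequalities of Hoeffding and Bernstein [9], combined with Hölder's inequality, give respectively

$$M(r)\le c_1e^{-c_2r^2},\qquad M(\kappa\sqrt{\ln K})\le K^{-\kappa^2/2+o(1)}\quad(\kappa>0\text{ fixed}). \tag{20}$$

Finally, Appendix B shows that for any sequence $\tau_K=o(q/\sqrt{\ln K})$,

$$F_K(\tau)=[1+o(1)]\,F(\Lambda_K,\tau)+o(1),\qquad\text{uniformly for }0<\tau\le\tau_K. \tag{21}$$

No assumption on the shape of $\Lambda_K$ is needed for this.

## V. Entropy production and continued fractions

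### Rational $\theta$

Fix $0<\varepsilon<1$. The equation $a_0b-b_0a=1$ is solvable for $a$ in a residue class modulo $a_0$, and it gives $d=1/a_0$. Choose such an $a=2(1-\varepsilon)q\sqrt{\ln K}+O(1)$. The upper limit on $t$ in Eq. (18) is then $K^{[1-(1-\varepsilon)^2]/2+o(1)}$, which diverges. Thus

$$s_K(t)\le\frac{[1+o(1)]\,qt}{2(1-\varepsilon)a_0\sqrt{\ln K}}.$$

Conversely, take $\tau=(1-\varepsilon)q/(2a_0\sqrt{\ln K})$. Every fraction above $\theta$ satisfies $b/a-\theta\ge1/(aa_0)$, so Eq. (19) applies with $r=\sqrt{\ln K}/(1-\varepsilon)$. By Eq. (20), $F_K(\tau)\to0$, and Eq. (14) gives $s_K(t)\ge\tau[t-o(1)]$. Letting $\varepsilon\to0$ proves Eq. (10).

### Irrational $\theta$

For any $0<\varepsilon<1/2$, the integers $a$ for which some $b$ gives $\varepsilon<d<2\varepsilon$ have bounded gaps, since an irrational rotation is minimal. Choose one with $a=q\sqrt{\ln K}+O(1)$. The upper limit on $t$ in Eq. (18) diverges again. As $\varepsilon$ is arbitrary, $s_K(t')=o(q/\sqrt{\ln K})$ for every fixed $t'$.

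Now set $\tau_K=s_K(t+2)+1$. Equation (14) gives $F_K(\tau_K)>t+1$, and Eq. (21) gives $F(\Lambda_K,\tau_K)>t+1/2$ for large $K$. By monotonicity, only $\tau\le\tau_K$ matters in the suprema defining $s_K(t)$ and $\sigma(\Lambda_K,t\pm\varepsilon)$, for $\varepsilon<1/2$. On that range, $F_K$ and $F$ differ by $o(1)$ wherever either is at most $t+1$. This proves Eq. (11).

### Rates of approach (items 2 and 3)

By Dirichlet's theorem there are coprime integers $a_1,b_1$ with $1\le a_1\le q$ and $|b_1-\theta a_1|<1/q$. Here $a_1\to\infty$ with $K$. Given an integer $n>2$, choose $a\in(q,2q]$ with $ab_1\equiv-n\pmod{a_1}$, and set $b=(ab_1+n)/a_1$. Then

$$\frac{n-2}{a_1}<d<\frac{n+2}{a_1},\qquad ad>n-2.$$

For a large enough $n$, independent of $K$, Eq. (18) applies and gives

$$s_K(t)\le(n+2)\,t\,q/a_1. \tag{22}$$

This has three consequences.

- Take for $b_1/a_1$ a convergent of $\theta$, and choose $K$ with $a_1\le q<a_1+1$. This shows that $\liminf s_K<\infty$.
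- If $\theta$ is badly approximable, then $q/a_1$ is bounded, and so is $s_K$.
- If $\mu'>\mu$, then $a_1\ge q^{1/(\mu'-1)}$ for large $K$, so that $\Sigma_K=O(K^{-\mu'/(2\mu'-2)})$. For $\mu=\infty$ we still have $\Sigma_K=O(K^{-1/2})$.

Suppose now that $\theta$ is not badly approximable. Take fractions $b/a$ with $\Delta=|\theta-b/a|$ and $\gamma=a^2\Delta\to0$. With $D$ a large constant, choose $K$ and $\tau$ so that

$$q\sim\frac{a}{D\gamma\sqrt{\ln(1/\gamma)}},\qquad \tau=q^2\Delta\sim\frac1{D^2\gamma\ln(1/\gamma)}.$$

Then $\tau\le q$. A fraction in the open interval $(\theta,\theta+\Delta)$ differs from $b/a$ by a nonzero amount less than $2\Delta$, so its denominator exceeds $a/2\gamma$. Equation (19) therefore applies with $r\sim(D/4)\sqrt{\ln(1/\gamma)}$. For $D$ large enough, Eq. (20) gives $F_K(\tau)\to0$. Hence $s_K(t)\ge\tau t/2\to\infty$, which completes item 2.

If $2<\mu'<\mu$, these fractions may be chosen with $\gamma\le a^{2-\mu'}$. Since $q\le a/\gamma$, we get $1/\gamma\ge q^{(\mu'-2)/(\mu'-1)}$. Thus $\Sigma_K\ge K^{-\mu'/(2\mu'-2)-o(1)}$ along this sequence. For $\mu=2$, the needed lower bound follows from Eq. (11) and $\sigma>t^2/2$. This proves item 3.

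### The thermodynamic value (items 1 and 5)

The two inequalities of item 1 are now established. For the case of equality we use the following fact from Appendix B:

$$F(\Lambda,\tau)\ge(1-\rho)\,\tau/2\qquad\text{if }\Lambda\text{ contains the vector }\rho\,(-\tau/2,1),\ \rho>0. \tag{23}$$

Suppose that $a(b-\theta a)\to0$ through positive values, and fix $\tau_*>t$. Choose $K$ so that $\tau'=2q^2(b/a-\theta)\to\tau_*$. Equation (23) applies at $\tau'$ with $\rho=a/q\to0$.

By Eq. (21) and $F\le\tau/2$, the convex function $\tau F_K(\tau)$ is at most $\tau^2/2+o(1)$ on bounded intervals. At $\tau'$ it equals $\tau_*^2/2+o(1)$. Its slopes $t_K$ at that point must therefore tend to $\tau_*$. Equation (14) yields

$$s_K(t)\le s_K(t_K)=\tau_*^2/2+o(1).$$

Letting $\tau_*\downarrow t$ gives $\liminf s_K=t^2/2$. The case $h\approx l$ of Ref. [1] uses this mechanism with $a=b=1$.

Suppose instead that the positive values of $a(b-\theta a)$ are bounded away from zero. By Mahler's compactness criterion, any sequence of sizes has a subsequence of one of two kinds.

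- The lattices converge to some $\Lambda$. Then $s_K(t)\to\sigma(\Lambda,t)>t^2/2$.
- Their shortest vectors $v$ tend to zero. Fix $\tau$. Since $|xy|$ is bounded below on the lattice vectors in $V_\tau$, eventually no multiple of $v$ lies in $V_\tau$. All other nonzero lattice vectors have length at least $1/|v|$. So Eq. (19) applies with $r\to\infty$, and $F_K(\tau)\to0$. As $\tau$ is arbitrary, $s_K(t)\to\infty$.

This completes item 1.

For item 5, write $\Lambda(q)$ for the lattice (7) with real $q\ge1$. When $\theta$ is badly approximable, these lattices have no short vectors and so stay in a compact set. The map $(x,y)\mapsto(x/\sqrt\tau,\,y\sqrt\tau)$ sends $\Lambda(q)$ to $\Lambda(q/\sqrt\tau)$. For $1\le\tau\le q^2$, the lattice thus has a cell of diameter $O(\tau^{-1/2})$ in the coordinates $(x/\tau,y)$.

As $\tau\to\infty$, the quantities $n_\pm/\tau$ are then Riemann sums converging, uniformly in $w$, to $\int_0^\infty y\,\phi(Y\pm y)\,dy$. Fatou's lemma and $F\le\tau/2$ give $F\sim\tau/2$. By Eq. (21), $F_K(\tau)\sim\tau/2$ for $t/2\le\tau\le4t$. Smaller $\tau$ contribute at most $t^2/2$ to Eq. (14), and larger $\tau$ contribute nothing, by monotonicity. Hence $s_K\sim t^2/2$.

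### Periodic and typical behavior (item 4)

Let $\theta$ be quadratic, with conjugate $\bar\theta$. The shear $y\mapsto y+x/[q^2(\bar\theta-\theta)]$ tends to the identity. It maps $\Lambda(q)$ onto the lattice of points

$$\Big(q(\theta i+j),\ \frac{\bar\theta i+j}{q(\bar\theta-\theta)}\Big).$$

There is a unit $u>1$ of norm one that preserves $\mathbb Z+\theta\mathbb Z$, and this lattice is unchanged under $q\mapsto uq$. Periodicity follows from Eq. (11) and the continuity of $\sigma$. For the golden ratio, the pattern repeats when $K$ is multiplied by $\theta^4\approx6.85$.

For almost every $\theta$, the curve $\Lambda(q)$, parametrized by $\ln q$, is equidistributed for the invariant probability measure on the space of lattices. This is a standard consequence of the ergodicity of the geodesic flow on the modular surface [10]. On compact sets of lattices, Eq. (11) gives $s_K(t)-\sigma(\Lambda_K,t)\to0$. Since $d\ln q=dK/2K$, the limit law follows.

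## VI. Conclusion

Equal fillings are not needed to approach the Carnot efficiency, and the work per cycle need not vanish. The engine size that this requires is given by Eqs. (10) and (11), which together cover all fillings. Rational ratios $\theta$, including $h=l$, are the least favorable. Badly approximable ratios are the only ones for which a deficit of order $1/K$ holds at all sizes. These results concern the average work of engines without memory, and they place no limit on the time needed to carry out a rule.

## Appendix A: Fluctuations

For a pair rule, the entropy produced in a cycle is $0$ or $\pm\delta$, with $\delta=\beta d$. The two nonzero values have probability ratio $e^\delta$, so that

$$\operatorname{var}(\Sigma)=\delta\coth(\delta/2)\,\Sigma-\Sigma^2.$$

When $\delta\to0$, this reduces to the relation $\operatorname{var}(\Sigma)\approx2\Sigma$ of Ref. [1]. For rational $\theta$, however, the asymptotically optimal rules of Section V have $\delta=\beta/a_0$ at all sizes. The ratio of variance to mean then tends to $\delta\coth(\delta/2)>2$, although $\Sigma\to0$.

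The work of a pair rule is proportional to the entropy produced in each cycle. Its squared relative fluctuation is therefore at least $2/\Sigma-1$.

## Appendix B: The function $F$

**Upper bound.** Integration over a cell gives $\int dw\,n_\pm=\tau\int_0^\infty y\,\phi(Y\pm y)\,dy$. Bounding the minimum by $n_+$ for $Y>0$ and by $n_-$ for $Y<0$, we find

$$F\le2\tau\int_0^\infty dY\int_0^\infty y\,\phi(Y+y)\,dy=\tau/2.$$

If equality held, continuity in $Y$ would force $n_+(w,0)=n_-(w,0)$ for almost all $w$. The Fourier coefficient of their difference at a reciprocal lattice vector $k$ has modulus

$$\big|e^{-(k_y-\tau k_x)^2/2}-e^{-k_y^2/2}\big|\,/\,|k_x|,$$

understood by continuity at $k_x=0$. It vanishes only on the line $k_y=\tau k_x/2$, which cannot contain the whole reciprocal lattice. So $F<\tau/2$, and the choice $\tau=t$ gives $\sigma>t^2/2$.

**Continuity and growth.** Restricting $|Y|$ and $|y|$ to bounded ranges changes $F$ by a Gaussian tail, uniformly in $\Lambda$. The restricted integral is continuous in $(\Lambda,\tau)$ by bounded convergence, so $F$ is continuous. It is also nondecreasing in $\tau$.

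Choose $\rho$ so that every open square of side $\rho$ meets every translate of $\Lambda$. The rectangle $(-\tau,0)\times(1,1+\rho)$ lies in $V_\tau$. Keeping only this rectangle, its opposite, and $|Y|\le1$ gives $F\ge2\phi(2+\rho)\lfloor\tau/\rho\rfloor$. The supremum in Eq. (9) may thus be restricted to a locally bounded range of $\tau$. Hence $\sigma$ is finite and continuous.

**Derivation of Eq. (23).** Each translate of $\Lambda$ is a union of arithmetic progressions with step $\rho(-\tau/2,1)$. The line carrying one of them meets $V_\tau$ for $y>y_0$ and $-V_\tau$ for $y<-y_0$, with the same $y_0\ge0$. The values of $|y|$ at the $k$th points on the two sides differ by at most $\rho$.

For $Y\ge\rho/2$, each term of $n_+$ is therefore at most the corresponding term of $n_-$. The reverse holds for $Y\le-\rho/2$. So the upper bound above is exact outside $|Y|<\rho/2$, and that interval contributes at most $\tau\rho\,\phi(0)<\tau\rho/2$ to it.

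**Derivation of Eq. (21).** Tile the plane by the images under Eq. (7) of the unit squares of the $(i,j)$ plane. These are cells of $\Lambda_K$. In the coordinates $(U,Y)$ each has area $1/\nu$ and diameter $O(K^{-1/2})$. Let $L=D\sqrt{\ln K}$, and let $\mathcal B$ be the union of the cells that meet the square $|U|,|Y|\le L$. In Eq. (13), retain only $\xi\in\mathcal B$ and $|y_z-y_\xi|\le3L$.

For $\xi\notin\mathcal B$, the loss is at most the sum $N_\pm$ whose sign is that of $Y(\xi)$. For $\xi\in\mathcal B$, it is at most the total of the omitted terms. By Eq. (17), in both cases every pair $(z,\xi)$ involved satisfies

$$|y_z-y_\xi|\le2|Y(z)|,\qquad |U(z)|+|Y(z)|>L.$$

Integrating over $\xi$ as in Eq. (19), the loss is at most $4\tau\langle Y^2e^{2\beta|Y|}\mathbf 1_{|U|+|Y|>L}\rangle$. By Hoeffding's inequality this is $O(\tau/K)$ for a large constant $D$. Write Eq. (9) with an extra factor $\int\phi(U)\,dU=1$. The same restrictions then change $F$ by $O(\tau/K)$, by Gaussian tail bounds.

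In the retained terms, $|x_z-x_\xi|\le3L\tau=o(q)$, so the exponential factor tends to one. Let $(U_0,Y_0)$ be any point of the cell containing $\xi$. Then $U(z)-U_0$ and $Y(z)-Y_0-(y_z-y_\xi)$ are both $O(K^{-1/2})$. With tildes denoting restricted sums, Eq. (16) gives, uniformly,

$$\tilde N_\pm(\xi)=[1+o(1)]\,\nu^{-1}\phi(U_0)\,\tilde n_\pm(-\xi,Y_0).$$

Take the minimum and integrate $\xi$ over the cell, which produces the integral over $w$ in Eq. (9). Then average $(U_0,Y_0)$ over the cell and sum over the cells of $\mathcal B$. The two restricted integrals agree up to a factor $1+o(1)$, which proves Eq. (21).

## Appendix C: Brief history of the ingredients

The optimality of sorting is the classical rearrangement inequality, familiar in the theory of passive states [11]. Trading $a$ quanta of one kind for $b$ of another, with $b/a$ a suitable fraction, is the known way to extract some work from many copies of a passive state [12, 13]. A similar trade underlies the catalytic engines of Ref. [5]. The correspondence between rational approximation and orbits of lattices is due to Dani [14]. The contribution of the present paper is the optimum over all rules at fixed heat, Eqs. (10) and (11), and its consequences.
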